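\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\te}{\otimes}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}

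\begin{document}

\title[Ulrich sheaves on Schubert intersections]{Ulrich sheaves on quiver Grassmannians and Schubert intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study subvarieties of products of complex flag varieties cut out by Schubert conditions on single flags, Schubert conditions on pairs of flags, and hypersurfaces. We show that every integral subvariety of this kind with the expected dimension carries an Ulrich sheaf, for every polarization of the ambient product. This applies to all integral quiver Grassmannians of the expected dimension and to all Richardson varieties. The proof uses quantum groups at roots of unity to lift the Frobenius direct image of the structure sheaf, up to self-extensions, to characteristic zero.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

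Let $G$ be a simply connected complex semisimple group with Borel subgroup $B$. Fix parabolic subgroups $P_1,\dots,P_r$ containing $B$, and put
$$X=G/P_1\times\cdots\times G/P_r.$$
We consider three kinds of closed conditions on a point $(x_1P_1,\dots,x_rP_r)$ of $X$.
\begin{enumerate}
\item[(a)] $gx_v\in\Omega$, where $g\in G$ and $\Omega\subset G$ is the closure of a $(B,P_v)$ double coset. This says that one flag lies in a translate of a Schubert variety.
\item[(b)] $x_u^{-1}gx_v\in\Omega$, where $g\in G$ and $\Omega$ is the closure of a $(P_u,P_v)$ double coset. This bounds the relative position of one flag and a translate of another. We allow $u=v$.
\item[(c)] $s=0$, where $s$ is a section of a globally generated line bundle on $X$.
\end{enumerate}
The \emph{expected codimension} of the condition is the codimension of $\Omega$ in $G$ in the first two cases, and one in the third. A \emph{Schubert intersection} is a nonempty subscheme $Z\subset X$ defined by finitely many such conditions. It is \emph{proper} if its codimension is the sum of the expected codimensions. The elements $g$ and the sections $s$ need not be general, and the same pair of flags may occur in any number of conditions.

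A nonzero coherent sheaf $\mathcal E$ on an $n$-dimensional variety $Y\subset\PP^N$ is \emph{Ulrich} if $\mathcal E(-1),\dots,\mathcal E(-n)$ have no cohomology. An Ulrich sheaf on a smooth variety is a vector bundle. When an Ulrich sheaf exists, a power of the Chow form of $Y$ is the determinant of a matrix of linear forms in Pl\"ucker coordinates \cite{ESW}, and $Y$ has the same cone of cohomology tables as $\PP^n$ \cite{ES2}.

Eisenbud, Schreyer and Weyman \cite{ESW} asked whether every variety carries an Ulrich sheaf. Complete intersections do, by a theorem of Herzog, Ulrich and Backelin \cite{HUB}. Anghel \cite{Anghel} recently found smooth complex surfaces which do not, and Lopez \cite{Lopez} gave examples in all higher dimensions. In the other direction, Coskun and Nuer \cite{CN} proved that every integral Cohen--Macaulay projective variety has Ulrich bundles for all large multiples of a polarization, and Pine \cite{Pine} proved existence on every smooth polarized surface in positive characteristic. For a \emph{given} polarization in characteristic zero, existence therefore depends on the geometry of the variety.

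Costa and Mir\'o-Roig \cite{CM} constructed Ulrich bundles on Grassmannians from Schur functors. Coskun, Costa, Huizenga, Mir\'o-Roig and Woolf \cite{CCHMW} showed that for the minimal polarization this cannot be done on any flag variety with three or more steps, and pointed out the need for another construction. See \cite{Fonarev}, \cite{LP} and \cite{FN} for irreducible homogeneous bundles in other types. We give a construction which does not use homogeneity. Our main theorem is the following.

\begin{theorem*}[Theorem \ref{thm-main}]
Let $Z\subset X$ be an integral proper Schubert intersection. Then $Z$ carries an Ulrich sheaf with respect to every ample line bundle on $X$.
\end{theorem*}

Complete intersections in projective space and the varieties $G/P$ themselves are the two simplest cases. Properness cannot be omitted, since Anghel's surfaces, like all projective schemes, are cut out by conditions of type (c). The full statement also covers certain images of $Z$.

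Conditions of type (b) make the class large. Let $M$ be a representation of a finite quiver with dimension vector $\mathbf d$. The \emph{quiver Grassmannian} $\Gr_{\mathbf e}(M)\subset\prod_v\Gr(e_v,M_v)$ parameterizes subrepresentations with dimension vector $\mathbf e$. Its expected dimension is the value $\langle\mathbf e,\mathbf d-\mathbf e\rangle$ of the Euler form. Reineke \cite{Reineke} showed that every projective variety is a quiver Grassmannian, usually of excess dimension. The main applications are as follows.

\begin{theorem*}[Corollaries \ref{cor-quiver} and \ref{cor-flag}]
The following complex varieties carry Ulrich sheaves for every ample line bundle on the ambient homogeneous space.
\begin{enumerate}
\item Integral quiver Grassmannians of the expected dimension, for any quiver.
\item Integral proper intersections in $G/P$ of any number of translates of Schubert varieties and hypersurfaces.
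\item Richardson varieties and their projections, including positroid varieties.
\item Integral Lusztig varieties, and integral Hessenberg varieties of type $A$, of the expected dimension.
\end{enumerate}
\end{theorem*}

In characteristic $p$, a power of Frobenius pushes an Ulrich sheaf for $\OO(p^a)$ forward to an Ulrich sheaf for $\OO(1)$. Frobenius is used in this spirit in \cite{Ma} and \cite{Pine}. The Frobenius morphism of $Z$ rarely lifts to characteristic zero. We show that it suffices to solve a weaker problem.

\begin{problem}\label{prob-root}
Let $Y\subset\PP^N$ be defined over a $p$-adic ring, and let $\ell$ be a large power of $p$. Find a flat sheaf on the preimage of $Y$ under $[y_0:\cdots:y_N]\mapsto[y_0^\ell:\cdots:y_N^\ell]$ whose special fiber is an iterated extension of copies of the structure sheaf of the special fiber of $Y$.
\end{problem}

The passage from Problem \ref{prob-root} to Ulrich sheaves requires a version of the Coskun--Nuer theorem that survives such deformations. We prove one directly, starting from the line bundles on $(\PP^1)^n$ that Eisenbud and Schreyer \cite{ES1} used to construct supernatural bundles. We then solve Problem \ref{prob-root} for Schubert intersections with Lusztig's quantum Frobenius. Its use as a source of $\ell$th roots of extremal sections is due to Littelmann \cite{Littelmann}, and its use as a lift of Frobenius on flag varieties to Kumar and Littelmann \cite{KL}. To take the $\ell$th root of a sum we use generalized Clifford algebras, as in \cite{BH} and \cite{HUB}.

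The method has limits. It gives no useful bound on the rank, and it does not produce equivariant sheaves. Quiver Grassmannians are zero loci of sections of sums of bundles $U^*\te Q$, with $U$ and $Q$ tautological. We do not know how to treat higher Schur functors.

\begin{problem}
Let $Z\subset G/P$ be the zero locus of a section of a direct sum of irreducible homogeneous bundles. If $Z$ is integral of the expected dimension, does it carry an Ulrich sheaf for every ample line bundle on $G/P$?
\end{problem}

\subsection*{The organization of the paper}
In \S\ref{sec-prelim}, we collect the background. In \S\ref{sec-roots}, we state the deformation theorem and reduce the construction of Ulrich sheaves to Problem \ref{prob-root}. The deformation theorem is proved in \S\ref{sec-deform}. In \S\ref{sec-quantum}, we solve Problem \ref{prob-root} for Schubert intersections and prove the main theorem. The applications are in \S\ref{sec-appl}.

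\section{Background}\label{sec-prelim}

\subsection*{The universal Schubert intersection}
Fix a finite set $E$ of conditions of types (a) and (b), with double coset closures $\Omega_e$. Letting the elements $g_e$ vary, we obtain a closed subscheme
$$\cZ\subset X\times G^E.$$
It is a locally trivial bundle over $X$ with fiber $\prod_e\Omega_e$. Schubert varieties are Cohen--Macaulay, and the derived direct image of the structure sheaf of a Bott--Samelson resolution is the structure sheaf \cite[\S\S3.3--3.4]{BK}. In particular, $\cZ$ is integral and Cohen--Macaulay of the expected codimension.

For each $e$, choose standard parabolic subgroups $Q_{e,1},\dots,Q_{e,l}$ such that multiplication
$$Q_{e,1}\times^B\cdots\times^BQ_{e,l}\to\Omega_e$$
is the pullback of a Bott--Samelson resolution of $\Omega_e/B$. If $\Omega_e$ is $B$ or $G$, use the single factor $\Omega_e$ instead. Put
$$\cS=G^r\times\prod_{e,i}Q_{e,i},$$
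with coordinates $x_v$ and $p_{e,i}$. A product $\BB$ of copies of $B$ acts on $\cS$ on the right. There is one copy for each $v$. It multiplies $x_v$ and the last factor of each condition ending in $x_v$ by $b$ on the right, and it multiplies the first factor of each condition beginning with $x_v^{-1}$ by $b^{-1}$ on the left. There is also one copy for each pair of consecutive factors $Q_{e,i},Q_{e,i+1}$, acting by $(p,p')\mapsto(pb,b^{-1}p')$.

The affine variety $\cS$ is a $\BB$-torsor over a fiber bundle $\cS/\BB\to(G/B)^r$. The formulas
\begin{equation}\label{eq-g}
g_e=p_{e,1}\cdots p_{e,l}\,x_v^{-1}\quad\text{in case (a)},\qquad g_e=x_u\,p_{e,1}\cdots p_{e,l}\,x_v^{-1}\quad\text{in case (b)}
\end{equation}
define a morphism $\pi:\cS/\BB\to\cZ$. It is a product of Bott--Samelson resolutions, locally on $(G/B)^r$, followed by a flag bundle. Hence
\begin{equation}\label{eq-rational}
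R\pi_*\OO_{\cS/\BB}=\OO_\cZ.
\end{equation}
All of these schemes and maps are defined over $\Z$.

Let $\nu=(\nu_1,\dots,\nu_r)$, where $\nu_v$ is a character of $P_v$. We write $L_\nu$ for the line bundle on $X$ whose sections are the functions on $G^r$ with $f(xp)=\nu(p)f(x)$. It is globally generated exactly when $\nu$ is dominant. We also regard $\nu$ as a character of $\BB$, trivial on the copies of $B$ of the second kind. For a dominant weight $\lambda$, let $c_\lambda$ be the diagonal matrix coefficient of the highest weight vector of the Weyl module $V(\lambda)$. Over $\C$, its left translates span $H^0(G/B,L_\lambda)$.

\subsection*{Spaces of matrices}
We use the following characterization of matrix spaces of full noncommutative rank; see \cite[\S1]{IQS} for the statement and its history.

\begin{theorem}\label{thm-ncrank}
Let $A$ and $A'$ be vector spaces of the same finite dimension over an algebraically closed field $k$, and let $\mathcal B\subset\Hom(A,A')$ be a subspace. Suppose $\dim\mathcal BU\geq\dim U$ for every subspace $U\subset A$. Then $\mathcal B\te M_a(k)$ contains an invertible map for some $a\geq1$.
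\end{theorem}

The conclusion then also holds for every multiple of $a$.

\subsection*{Quantized coordinate rings}
Let $p>3$ be a prime not dividing the order of the center of $G$, and let $\ell>1$ be a power of $p$. Put $k=\overline{\F}_p$ and $D=W(k)[\zeta]$, where $\zeta$ is a primitive $\ell$th root of unity. Then $D$ is a complete discrete valuation ring with residue field $k$, and $\zeta$ reduces to $1$. For a standard parabolic subgroup $P$, let $D[P]$ be its ordinary coordinate ring over $D$. For a scheme defined over $\F_p$, let $F$ denote the $k$-morphism obtained from the $\ell$th power Frobenius by base change.

The following facts are standard consequences of \cite{L1} and \cite{L2}; compare \cite[\S\S1--3]{APW}.

\begin{proposition}\label{prop-quantum}
There are $D$-flat Hopf algebras $D_\zeta[P]$ with the following properties.
\begin{enumerate}
\item There are Hopf algebra maps $D_\zeta[G]\to D_\zeta[P]\to D_\zeta[B]$ which reduce to the restriction maps $k[G]\to k[P]\to k[B]$.
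\item There are compatible Hopf algebra maps $\Fr:D[P]\to D_\zeta[P]$. They have central image and reduce to $F^*$.
\item Each weight $\lambda$ defines a rank one $D_\zeta[B]$-comodule $D_\lambda$, and $\Fr$ takes the character $\lambda$ to $D_{\ell\lambda}$. For every comodule $M$ there is an isomorphism $\kappa_\lambda:D_\lambda\te M\to M\te D_\lambda$ which multiplies the weight space $M_\mu$ by an $\ell$th root of unity depending bimultiplicatively on $(\lambda,\mu)$.
\item For dominant $\lambda$ there is an element $\hat c_\lambda\in D_\zeta[G]$ which reduces to $c_\lambda$, spans a copy of $D_\lambda$ for the right coaction of $D_\zeta[B]$, and satisfies $\hat c_\lambda^{\,\ell}=\Fr(c_\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\dot U$ be Lusztig's modified quantum group over $D$ with parameter $\zeta$, and let $D_\zeta[G]$ be the span of the dual canonical basis. This is a Hopf algebra which reduces to $k[G]$ \cite[\S\S3--4]{L2}. Write $V^-(\lambda)$ for the Weyl module of lowest weight $-\lambda$. The modules $V^-(\lambda)\te V(\lambda')$ with $\lambda'-\lambda=\mu$ are quotients of $\dot U1_\mu$, and $D_\zeta[G]$ is the direct sum over $\mu$ of the directed unions of their duals \cite[1.9]{L2}.

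Let $\dot U(P)$ be generated by the $1_\mu$, the divided powers of all the $E_i$, and the divided powers of the $F_j$ belonging to the Levi subgroup of $P$. Define $D_\zeta[P]$ to be the image of $D_\zeta[G]$ in the dual of $\dot U(P)$. The image of $\dot U(P)1_\mu$ in $V^-(\lambda)\te V(\lambda')$ is $V^-(\lambda)\te V_P(\lambda')$, where $V_P(\lambda')$ is the sum of the weight spaces whose weights differ from $\lambda'$ by sums of roots of the Levi subgroup. This is a free direct summand whose formation commutes with base change. So $D_\zeta[P]$ is flat and reduces to $k[P]$. It is a Hopf quotient because $\dot U(P)$ is closed under the product, coproduct and antipode. This gives (1).

The map in (2) is dual to the quantum Frobenius \cite[\S35.1]{L1}. On modules, the latter multiplies weights by $\ell$. It lets $E_i^{(a)}$ act as the classical divided power of order $a/\ell$ if $\ell\mid a$ and as zero otherwise, and likewise for $F_i^{(a)}$. Over $k$ this is the usual Frobenius twist. By the formula
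\begin{equation}\label{eq-coproduct}
\Delta(E_i^{(a)})=\sum_{a'+a''=a}\zeta_i^{a'a''}E_i^{(a')}K_i^{a''}\te E_i^{(a'')},
\end{equation}
where $\zeta_i=\zeta^{(\alpha_i,\alpha_i)/2}$, and by its analogue for $F_i^{(a)}$, the interchange of two tensor factors is a module map whenever one of them is a Frobenius twist. Hence the image of $\Fr$ is central.

Formula \eqref{eq-coproduct} also shows that multiplication by $\zeta^{-(\lambda,\mu)}$ on $M_\mu$ gives (3). The exponent makes sense because its denominator is prime to $p$. For (4), take the diagonal matrix coefficient of the highest weight vector. By the triangular decomposition of $\dot U$, both $\hat c_\lambda^{\,\ell}$ and $\Fr(c_\lambda)$ equal $\hat c_{\ell\lambda}$.
\end{proof}

\section{Ulrich sheaves and the lifting problem}\label{sec-roots}

In this section, we explain how a solution of Problem \ref{prob-root} produces an Ulrich sheaf. Let $k$ be an algebraically closed field, and let $D$ be a discrete valuation ring with residue field $k$ and fraction field $K$.

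\begin{definition}
Let $Y_k\subset\PP^N_k$ be a closed subscheme. A \emph{multiple deformation} of $Y_k$ is a nonzero coherent sheaf $\cM$ on $\PP^N_D$, flat over $D$, such that $\cM_k$ has a finite filtration with all quotients isomorphic to $\OO_{Y_k}$.

Let $Y\subset\PP^N_D$ be a closed subscheme. An \emph{$\ell$th root} of $Y$ is a multiple deformation of $Y_k$ which is annihilated by $h(y_0^\ell,\dots,y_N^\ell)$ for every homogeneous polynomial $h$ vanishing on $Y$.
\end{definition}

\begin{example}\label{ex-fermat}
Let $D=W(k)[\zeta]$ be as in \S\ref{sec-prelim}, and let $Y$ be the Fermat hypersurface of degree $d$. Let $\Lambda$ be the $D$-algebra with generators $\gamma_0,\dots,\gamma_N$ and relations $\gamma_i^\ell=1$ and $\gamma_i\gamma_j=\zeta\gamma_j\gamma_i$ for $i<j$. The $\zeta$-binomial theorem gives
$$\Big(\sum\gamma_iy_i^d\Big)^\ell=\sum y_i^{\ell d}.$$
On the other hand, $\Lambda\te k$ is a commutative local ring in which each $\gamma_i-1$ is nilpotent. So the cokernel of $\sum\gamma_iy_i^d:\Lambda\te\OO(-d)\to\Lambda\te\OO$ is an $\ell$th root of $Y$.
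\end{example}

\begin{theorem}\label{thm-deform}
Let $Y_k\subset\PP^N_k$ be integral and Cohen--Macaulay of dimension $n\geq1$. There is an integer $m_0$, depending only on $Y_k$, with the following property. Let $m\geq m_0$, and let $\cM$ be a multiple deformation of $Y_k$ over any $D$. Then the scheme-theoretic support of $\cM_K$ carries a coherent sheaf $\mathcal E$ of dimension $n$ with
$$H^*(\mathcal E(-jm))=0\qquad\text{for }1\leq j\leq n.$$
\end{theorem}

For a trivial deformation, the existence of $\mathcal E$ is contained in the theorem of Coskun and Nuer \cite{CN}. What we need is that $m_0$ is independent of $\cM$. The support of an $\ell$th root is a cover of $Y$ that changes with $\ell$.

\begin{corollary}\label{cor-criterion}
Let $Y\subset\PP^N_D$ be flat over $D$, with $Y_k$ as in Theorem \ref{thm-deform}. If $Y$ has an $\ell$th root for some $\ell\geq m_0$, then $Y_K$ carries an Ulrich sheaf.
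\end{corollary}

\begin{proof}
Apply the theorem to the root with $m=\ell$. Let $\psi:\PP^N_K\to\PP^N_K$ raise the coordinates to the $\ell$th power. Then $\mathcal E$ is a sheaf on the scheme $\psi^{-1}(Y_K)$, so $\psi_*\mathcal E$ is a nonzero sheaf on $Y_K$. Since $\psi$ is finite, $H^*((\psi_*\mathcal E)(-j))=H^*(\mathcal E(-j\ell))=0$ for $1\leq j\leq n$.
\end{proof}

\section{Ulrich sheaves on multiple deformations}\label{sec-deform}

In this section, we prove Theorem \ref{thm-deform}. The sheaf $\mathcal E$ will be the cokernel of a single matrix of polynomials, and such a matrix can be applied to any deformation. The proof has three parts. We first move the problem to $(\PP^1)^n$, then estimate how subspaces of cohomology groups grow under multiplication, and finally choose the matrix.

\subsection{Passing to a product of lines}
Choose a finite separable linear projection $\rho:Y_k\to\PP^n$. Identify $\PP^n$ with the $n$th symmetric power of $\PP^1$ so that the discriminant hypersurface is not contained in the branch locus of $\rho$. (For $n=1$ there is no condition.) Let $\sigma:(\PP^1)^n\to\PP^n$ be the quotient map. Then $\sigma^*\OO(1)=\OO(\one)$, where $\one=(1,\dots,1)$. Since $Y_k$ is Cohen--Macaulay,
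$$V=\sigma^*\rho_*\OO_{Y_k}$$
is a vector bundle. Let $d$ be its rank.

The coordinates of $\PP^N$ give maps $\theta_0,\dots,\theta_N:V\to V(\one)$. Let $u_i,v_i$ be coordinates on the $i$th line, and let $R=k[u_i,v_i,\theta_j]$ be the $\Z^n$-graded polynomial ring in which $\theta_j$ has degree $\one$. An element of $R_b$ gives a map $V(a)\to V(a+b)$.

\begin{lemma}\label{lem-simple}
The generic fiber of $V$ has no nonzero proper subspace stable under all the $\theta_j$. The same holds for $V^\vee$ and the transposed maps.
\end{lemma}

\begin{proof}
The extension $k((\PP^1)^n)/k(\PP^n)$ is Galois and is unramified away from the discriminant. Its intersection with $k(Y_k)$ is therefore unramified in codimension one. By purity of the branch locus and the simple connectedness of $\PP^n$, the intersection is $k(\PP^n)$. So the generic fiber $k(Y_k)\te_{k(\PP^n)}k((\PP^1)^n)$ is a field. The $\theta_j$ generate it over $k((\PP^1)^n)$, so a stable subspace is an ideal. The second statement follows by taking annihilators.
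\end{proof}

\begin{lemma}\label{lem-concentrated}
There is an integer $w$ such that, if $|a_i|\geq w$ for all $i$, then $H^q(V(a))=0$ unless $q$ is the number of negative entries of $a$. The same $w$ works after extending the field and restricting $V$ to points of some of the factors.
\end{lemma}

\begin{proof}
Take the first $n+1$ terms of a left resolution of $V$ by sums of line bundles. The K\"unneth formula gives the vanishing above the stated degree. The dual of a resolution of $V^\vee$ gives the vanishing below it. Both resolutions stay exact under pullback.
\end{proof}

We write $H(a)$ for the remaining cohomology group. The Euler characteristic $\chi(V(a))$ has degree at most one in each $a_i$, so
\begin{equation}\label{eq-dim}
\dim H(a)=(1+o(1))\,d\,|a_1\cdots a_n|\qquad\text{as }\min_i|a_i|\to\infty.
\end{equation}

\subsection{The growth of subspaces}
The \emph{density} of a subspace $U$ of a vector space $H$ is $\delta(U)=\dim U/\dim H$.

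\begin{definition}
Let $\Pi_m=\{c\in\Z^n:a\leq c\leq a'\}$ be boxes indexed by an infinite set of positive integers $m$. The sequence is \emph{large} if there is a constant $C$ such that, for all $i$ and $m$, we have $a_i'-a_i\geq m/C$ and $m/C\leq|c_i|\leq Cm$ for all $c\in\Pi_m$. A \emph{submodule} on a box is a family of subspaces $U_c\subset H(c)$ with $R_bU_c\subset U_{c+b}$ whenever $c$ and $c+b$ lie in the box.
\end{definition}

The signs of the $c_i$ are constant on each box, so all the $H(c)$ lie in one cohomological degree. The goal of this subsection is the following exact inequality.

\begin{proposition}\label{prop-growth}
Consider a large sequence of boxes. For $m\gg0$, every subspace $U\subset H(a)$ satisfies $\delta(R_{a'-a}U)\geq\delta(U)$.
\end{proposition}

We begin with one factor. Let $\cW$ be a sum of line bundles of degrees in $[-w,w]$ on $\PP^1$ over a field $k_0$, with coordinates $u,v$. For $|t|\geq w+3$, let $H_t$ be $H^0(\cW(t))$ if $t>0$ and $H^1(\cW(t))$ if $t<0$. Regard the generic point $\eta$ as a rational point over the function field $k_1$. It has equation $\xi=v-\eta u$, and $u$ trivializes $\OO(1)$ there. Over $k_1$ we have exact sequences
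$$0\to\cW(t)\xrightarrow{\ \xi\ }\cW(t+1)\to\cW_\eta\to0.$$
For $t>0$ they give evaluation maps $H_t\te k_1\to\cW_\eta$. For $t<0$ they identify $\cW_\eta$ with the kernel of $\xi$ on $H_t\te k_1$. Given $U_t\subset H_t$, define its \emph{generic part} $U_t'\subset\cW_\eta$ to be the image of $U_t\te k_1$ in the first case, and $\cW_\eta\cap(U_t\te k_1)$ in the second. This construction is functorial for maps of twisted bundles, as long as the sign of the twist does not change.

\begin{lemma}\label{lem-line}
Let $U_t\subset H_t$ be subspaces, for $t$ in an interval, such that $uU_t+vU_t\subset U_{t+1}$. Put $h(t)=\dim U_t$ and $h'(t)=\dim U_t'$. Then $h'$ is nondecreasing, and
\begin{align*}
h(t)&\leq(t+w+1)h'(t), & h(t+1)-h(t)&\geq h'(t) &&\text{if }t>0,\\
h(t)&\geq(|t|-w-1)h'(t), & h(t)-h(t+1)&\leq h'(t) &&\text{if }t<0.
\end{align*}
Consequently, $h(t)/|t+w+1|$ is nondecreasing.
\end{lemma}

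\begin{proof}
Multiplication by $u$ gives $U_t'\subset U_{t+1}'$.

Suppose $t>0$. The space $U_t$ consists of sections of $\cW'(t)$ for a subbundle $\cW'\subset\cW$ of rank $h'(t)$. The summands of $\cW'$ have degree at most $w$, which gives the first inequality. The map $\xi$ embeds $U_t\te k_1$ in the kernel of the surjection $U_{t+1}\te k_1\to U_{t+1}'$, which gives the second.

Suppose $t<0$. The kernel of $\xi:U_t\te k_1\to U_{t+1}\te k_1$ is $U_t'$, which gives the second inequality. By Serre duality, the inclusion $\cW_\eta\subset H_t\te k_1$ is dual to the evaluation of sections of $\cW^\vee(-t-2)$ at $\eta$. Since $\cW^\vee(w)$ is globally generated, it has $h'(t)$ sections whose values restrict to a basis of $(U_t')^*$. Multiply them by the monomials of degree $|t|-w-2$. As $\eta$ is transcendental, we get $(|t|-w-1)h'(t)$ functionals on $H_t$ which are $k_0$-linearly independent on $U_t'$. They are then independent on $U_t$, which gives the first inequality.

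In each case, the last assertion follows by combining the two inequalities.
\end{proof}

To apply the lemma, fix all the coordinates of $c$ except $c_i$, twist $V$ by these coordinates, and take the derived direct image on the $i$th line. By Lemma \ref{lem-concentrated} and base change, the result is a vector bundle $\cW$ placed in a single degree, and $H(c)=H_{c_i}$. The same lemma gives $H^1(\cW(w))=H^0(\cW(-w))=0$. After increasing $w$ by one, the summands of $\cW$ have degrees in $[-w,w]$, independently of $c$. Applying Lemma \ref{lem-line} in each direction, we see that every submodule on a large sequence of boxes satisfies
\begin{equation}\label{eq-monotone}
\delta(U_{c'})\geq(1-O(1/m))\,\delta(U_c)\qquad\text{for }c\leq c'.
\end{equation}
So far we have not used the $\theta_j$. They allow us to remove the error term.

\begin{lemma}\label{lem-rigid}
Suppose that submodules on a large sequence of boxes satisfy $\delta(U_c)=(1+o(1))\delta_m$ uniformly in $c\in\Pi_m$, where $\delta_m>0$. Then $\delta_m\to1$.
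\end{lemma}

\begin{proof}
We pass to generic parts one factor at a time. Fix $c_2,\dots,c_n$, write $t=c_1$, and let $s$ be the rank of the corresponding bundle $\cW$. By hypothesis,
$$h(t)=(1+o(1))\,\delta_ms|t|.$$
Let $z=\lfloor(a_1'-a_1)/3\rfloor$, and suppose $a_1+z\leq t\leq a_1'-z$. Lemma \ref{lem-line} gives
\begin{align*}
\frac{h(t)}{t+w+1}&\leq h'(t)\leq\frac{h(t+z)-h(t)}{z}&&\text{if }t>0,\\
\frac{h(t-z)-h(t)}{z}&\leq h'(t)\leq\frac{h(t)}{|t|-w-1}&&\text{if }t<0.
\end{align*}
Both $z$ and $|t|$ are comparable to $m$. Hence $h'(t)=(1+o(1))\delta_ms$, uniformly in $c$.

The space $\cW_\eta$ is the cohomology of $V(c)$ restricted to $\eta\times(\PP^1)^{n-1}$. So on a smaller, but still large, sequence of boxes in $\Z^n$, the generic parts $U_c'$ are subspaces of these cohomology groups with density $(1+o(1))\delta_m$. By functoriality, $R_bU_c'\subset U_{c+b}'$. The second sentence of Lemma \ref{lem-concentrated} lets us repeat the argument over the function field of the first line, now varying $c_2$.

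After $n$ steps we have subspaces $U_c^{(n)}$ of the $d$-dimensional generic fiber of $V$. They have density $(1+o(1))\delta_m$, and
$$U_c^{(n)}\subset U_{c+\one}^{(n)},\qquad\theta_jU_c^{(n)}\subset U_{c+\one}^{(n)}.$$
For $m\gg0$ the two dimensions are positive integers at most $d$ whose ratio tends to $1$, so they are equal. Thus $U_c^{(n)}$ is nonzero and stable under the $\theta_j$. By Lemma \ref{lem-simple}, it has density $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-growth}]
Suppose the inequality fails for infinitely many $m$, and put $U_c=R_{c-a}U$. Then $\delta(U_{a'})<\delta(U_a)$. By \eqref{eq-monotone}, we have $\delta(U_c)=(1+o(1))\delta(U_a)$ throughout the box. Lemma \ref{lem-rigid} shows that $\delta(U_{a'})\to1$.

By Serre duality, the annihilators $U_c^\perp\subset H^*(V^\vee(-c-2\cdot\one))$ form a submodule for $V^\vee$ on the reflected box. Its lowest corner is $U_{a'}^\perp$, its highest corner is $U_a^\perp$, and $\delta(U_a^\perp)<\delta(U_{a'}^\perp)$. The same argument, applied to $V^\vee$, shows that $\delta(U_{a'}^\perp)\to1$. This is impossible, since $\delta(U_{a'})+\delta(U_{a'}^\perp)=1$.
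\end{proof}

\subsection{The matrix}
We now use line bundles whose $j$th degree is relatively small after twisting by $-jm\one$.

\begin{proposition}\label{prop-matrix}
For $m\gg0$, there are degrees $b,b^1,\dots,b^n\in\Z^n$, positive integers $\alpha_i,\beta$ with $\sum\alpha_i<\beta$, and a homogeneous matrix $\Phi$ over $R$, such that
$$\Phi:\bigoplus_{i=1}^nV(b^i)^{\alpha_i}\to V(b)^\beta$$
is injective, and its twist by $-jm\one$ is an isomorphism on cohomology for $1\leq j\leq n$.
\end{proposition}

\begin{proof}
Fix $0<\epsilon<1/4$ and put $z=\lfloor\epsilon m\rfloor$. Let $\mathbf e_i$ be the standard basis of $\Z^n$, and set
$$b=(m,2m,\dots,nm)-z\one,\qquad b^i=b-z(\one+\mathbf e_i).$$
For each $i$ and $j$, the boxes from $b^i-jm\one$ to $b-jm\one$ form a large sequence. The $j$th coordinate of the upper corner is $-z$. That of the lower corner is $-3z$ if $i=j$ and $-2z$ otherwise. Put
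$$c_{ji}=\frac{\dim H(b^i-jm\one)}{\dim H(b-jm\one)}.$$
Let $m\to\infty$ and then $\epsilon\to0$. By \eqref{eq-dim}, the matrix $(c_{ji})$ tends to the matrix with $3$ on the diagonal and $2$ elsewhere. This matrix is invertible, and it sends $\one/(2n+1)$ to $\one$. So for $\epsilon$ small and $m\gg0$, there are positive integers with
\begin{equation}\label{eq-balance}
\sum_ic_{ji}\alpha_i=\beta\quad(1\leq j\leq n),\qquad\sum_i\alpha_i<\beta.
\end{equation}

Fix $j$. The matrices $\Phi$ induce a space $\mathcal B$ of linear maps
$$\bigoplus_iH(b^i-jm\one)^{\alpha_i}\to H(b-jm\one)^\beta,$$
and by \eqref{eq-balance} the two sides have the same dimension. Let $U$ be a subspace of the source, and let $U_i\subset H(b^i-jm\one)$ be the span of the corresponding components of its vectors. Using matrices with one nonzero entry, we find $\mathcal BU=(\sum_iR_{b-b^i}U_i)^\beta$. By Proposition \ref{prop-growth},
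$$\delta(\mathcal BU)\geq\max_i\delta(U_i)\geq\delta(U).$$
Theorem \ref{thm-ncrank} now shows that, after multiplying $\beta$ and the $\alpha_i$ by a common integer, some $\Phi$ induces an isomorphism. One integer serves for all $j$.

Each $j$ thus imposes a nonempty open condition on the affine space of matrices. So does injectivity, since $\sum\alpha_i<\beta$ and we may take the entries to be general scalar multiples of monomials in $u_1,\dots,u_n$. A general $\Phi$ satisfies all of these conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-deform}]
Choose $m_0$ so that Proposition \ref{prop-matrix} holds for $m\geq m_0$. Let $W$ be the scheme-theoretic support of $\cM$. Lift the linear forms defining $\rho$ to $D$. They have no common zero on the special fiber of $W$, so they define a finite map $\rho:W\to\PP^n_D$.

The sheaf $\cV=\sigma^*\rho_*\cM$ is flat over $D$. Its special fiber has a filtration, preserved by the $\theta_j$, with quotients $V$. Lift the coefficients of $\Phi$ to $D$, and let $\mathcal F$ be the cokernel of the resulting map
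$$\bigoplus_i\cV(b^i)^{\alpha_i}\to\cV(b)^\beta.$$
On the special fiber this map preserves the filtrations and induces $\Phi$ on each quotient. It is therefore injective there, so $\mathcal F$ is flat over $D$. Moreover, $\mathcal F_k$ is an iterated extension of copies of $\operatorname{coker}\Phi$. Hence $\mathcal F_K$ has positive rank, and $H^*(\mathcal F_K(-jm\one))=0$ for $1\leq j\leq n$ by semicontinuity.

The map defining $\mathcal F$ is linear over $\sigma^*\rho_*\OO_W$. So $\mathcal F$ is the direct image of a sheaf on $W\times_{\PP^n}(\PP^1)^n$. Push this sheaf forward along the finite projection to $W$, and let $\mathcal E$ be the generic fiber.
\end{proof}

\section{Roots of Schubert intersections}\label{sec-quantum}

In this section, we prove the main theorem in the following form.

\begin{theorem}\label{thm-main}
Let $Z\subset X$ be a proper Schubert intersection over $\C$. Let $f:X\to\PP^N$ be a morphism, and let $Y$ be the scheme-theoretic image of $Z$. Suppose that $Y$ is integral and Cohen--Macaulay and that $Rf_*\OO_Z=\OO_Y$. Then $Y$ carries an Ulrich sheaf.

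In particular, if $Z$ is integral, then it carries an Ulrich sheaf with respect to every globally generated line bundle on $X$ whose sections embed $Z$. This includes every ample line bundle on $X$.
\end{theorem}

The scheme $Z$ is cut out in the Cohen--Macaulay variety $\cZ$ by the equations of a point of $G^E$ and by the conditions of type (c). Properness says that these equations form a regular sequence locally. Hence $Z$ is Cohen--Macaulay, and the second statement follows from the first. We may assume $\dim Y\geq1$.

We construct roots of $Y$ in four steps. We choose a $p$-adic model, quantize the coordinate ring of $\cS$, extract commuting $\ell$th roots of sections, and take cohomology.

\subsection{The $p$-adic model}\label{ssec-model}
List the equations of type (c) as $s_j$ for $j\in J'$, and the coordinates of $f$ as $s_j$ for $j\in J''=\{0,\dots,N\}$. Put $J=J'\sqcup J''$. Each $s_j$ is a section of $L_{\lambda^j}$ for a dominant $\lambda^j$, and $\lambda^j\neq0$ because $Z$ is proper and $\dim Y\geq1$. For $j\in J''$ the weight $\lambda^j$ has a common value, which we call $\lambda$.

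Since the translates of highest weight coefficients span the spaces of sections, we can write
\begin{equation}\label{eq-sum}
s_j=\sum_i\prod_{v=1}^rc_{\lambda^j_v}(g_{jiv}\,x_v),\qquad g_{jiv}\in G.
\end{equation}
Scalar coefficients have been absorbed by multiplying one $g_{jiv}$ in each term on the left by an element of the maximal torus.

For each triple $(j,i,v)$, add to $E$ the vacuous condition $g_{jiv}x_v\in G$. This does not change $Z$. It adds to $\cS$ an \emph{auxiliary factor} $G$ with coordinate $p_{jiv}$, on which only the $v$th copy of $B$ acts, by right multiplication. Let $g\in G^E$ be the list of all the group elements. The function
$$\tilde s_j=\sum_i\prod_vc_{\lambda^j_v}(p_{jiv})$$
on $\cS$ comes from a section of $L_{\lambda^j}$ on $X\times G^E$, and this section restricts to $s_j$ on $X\times\{g\}$.

Choose a finitely generated subring $D_0\subset\C$ over which $g$ is defined. After inverting an element, we may assume the following. The ring $D_0$ is \'etale over a polynomial ring over $\Z$, and $6$ and the order of the center of $G$ are units in it. The schemes $\cZ$, $Z$ and $Y$ are flat over $D_0$, and $f$ is a morphism over $D_0$. In every geometric fiber, $\cZ$ is Cohen--Macaulay, \eqref{eq-rational} holds, and the hypotheses of Theorem \ref{thm-main} hold.

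Choose a closed point of $\operatorname{Spec}D_0$, with residue field $\F_q$, and put $k=\overline{\F}_q$. Lift its \'etale coordinates to algebraically independent elements of $W(k)$. By Hensel's lemma, this gives an embedding $D_0\subset W(k)$. The special fiber $Y_k$ is now fixed.

\begin{theorem}\label{thm-root}
Let $\ell>1$ be a power of $q$, and let $D=W(k)[\zeta]$, where $\zeta$ is a primitive $\ell$th root of unity. Then $Y_D$ has an $\ell$th root.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-main} assuming Theorem \ref{thm-root}]
Take $\ell\geq m_0$. By Corollary \ref{cor-criterion}, $Y_K$ carries an Ulrich sheaf. The fields $\overline K$ and $\C$ are algebraically closed and have the same transcendence degree over the fraction field of $D_0$, so they are isomorphic over $D_0$. Base change gives an Ulrich sheaf on $Y$.
\end{proof}

The rest of the section is devoted to the proof of Theorem \ref{thm-root}. We work over $D$, and we let $\varpi$ be a uniformizer.

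\subsection{Quantizing the coordinate ring of $\cS$}
Consider the ordinary tensor product of $D$-algebras
$$S=D_\zeta[G]^{\te r}\te\bigotimes_{e,i}D_\zeta[Q_{e,i}],$$
which includes the auxiliary factors. Let $\mathcal H$ be the tensor product of one copy of $D_\zeta[B]$ for each copy of $B$ in $\BB$.

Each factor of $S$ has commuting left and right coactions of $D_\zeta[B]$, and the antipode turns the left one into a right one. Thus $S$ is a right comodule over a tensor product of copies of $D_\zeta[B]$, one for each side of a factor on which $\BB$ acts. For each copy of $B$ in $\BB$, order the sides on which it acts, with the auxiliary factors last. Multiply the corresponding copies of $D_\zeta[B]$ in this order. Multiplication is a map of coalgebras, so we obtain a coaction
$$\Delta_S:S\to S\te\mathcal H.$$
Modulo $\varpi$, this is the coaction of $k[\BB]$ on $k[\cS]$.

The map $\Delta_S$ need not be multiplicative. However, the maps $\Fr$ are Hopf algebra maps with central image. Hence
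\begin{equation}\label{eq-central}
\Delta_S(\Fr(h)\,x)=(\Fr\te\Fr)(\Delta h)\cdot\Delta_S(x)\qquad\text{for }h\in D[\cS],\ x\in S,
\end{equation}
where $\Delta$ is the classical coaction. Put $S(\nu)=S\te D_{-\nu}$. By \eqref{eq-central}, a $\BB$-semi-invariant $h\in D[\cS]$ of weight $\mu$ defines a comodule map
$$\Fr(h):S(\nu)\to S(\nu+\ell\mu).$$
In this way the sections of $L_\mu$ on $X\times G^E$ act through \eqref{eq-g}, and those vanishing on $\cZ$ act by zero. In particular, the ring $A=D[G^E]$ acts on each $S(\nu)$.

\subsection{Commuting roots of sections}
The next lemma generalizes the calculation in Example \ref{ex-fermat}.

\begin{lemma}\label{lem-roots}
There are a finite free $D$-algebra $\Lambda$, with trivial coaction, and comodule maps
$$\varphi_j:S(\nu)\te\Lambda\to S(\nu+\lambda^j)\te\Lambda\qquad(j\in J),$$
independent of $\nu$ as $D$-linear maps, with the following properties.
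\begin{enumerate}
\item The $\varphi_j$ commute with each other and with $\Fr(D[\cS])$.
\item $\varphi_j^\ell=\Fr(\tilde s_j)$.
\item The algebra $\Lambda_k$ is commutative and local. The reduction of $\varphi_j$ is multiplication by an element $\bar\varphi_j\in H^0(X_k\times G_k^E,L_{\lambda^j})\te\Lambda_k$ which is congruent to $\tilde s_j$ modulo the maximal ideal of $\Lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an auxiliary factor $(j,i,v)$, and put $\mu=\lambda^j_v$. Right multiplication by $\hat c_\mu$ on this factor is a comodule map $D_\zeta[G]\to D_\zeta[G]\te D_{-\mu}$. Use $\kappa_{-\mu}$ to move $D_{-\mu}$ past the later auxiliary factors attached to $v$. We obtain a comodule map $\tau_{jiv}$ which increases $\nu_v$ by $\mu$. As a linear map on $S$, it is multiplication by $\hat c_\mu$ on one factor and a diagonal operator on some of the others.

By Proposition \ref{prop-quantum}, the diagonal operators have order dividing $\ell$, reduce to the identity, and commute with multiplication by elements whose weights are divisible by $\ell$. Each of them commutes with multiplication by any $\hat c_{\mu'}$ up to a power of $\zeta$. Therefore the $\tau_{jiv}$ commute with $\Fr(D[\cS])$, they commute with each other up to powers of $\zeta$, and
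$$\tau_{jiv}^\ell=\Fr(c_\mu(p_{jiv})).$$
Operators attached to different $v$ involve disjoint sets of factors, so they commute exactly. Put $\tau_{ji}=\prod_v\tau_{jiv}$.

Let $\Lambda$ have generators $\gamma_{ji}$ which satisfy $\gamma_{ji}^\ell=1$ and commute up to prescribed powers of $\zeta$. For any choice of these powers, $\Lambda$ is a twisted group algebra of a power of $\Z/\ell$. So it is finite and free, and $\Lambda_k$ is the group algebra of an abelian $p$-group. Let $\Lambda$ act on itself by left multiplication. Choose the powers so that the operators $T_{ji}=\tau_{ji}\te\gamma_{ji}$ satisfy
$$T_{ji}T_{j'i'}=T_{j'i'}T_{ji}\quad(j\neq j'),\qquad T_{ji}T_{ji'}=\zeta\,T_{ji'}T_{ji}\quad(i<i').$$
Set $\varphi_j=\sum_iT_{ji}$. Then (1) holds. The $\zeta$-binomial theorem gives $\varphi_j^\ell=\sum_iT_{ji}^\ell=\Fr(\tilde s_j)$, which is (2). Finally, (3) holds because each $\gamma_{ji}-1$ is nilpotent in $\Lambda_k$.
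\end{proof}

\subsection{Taking cohomology}
Let $\mathfrak m\subset A$ be the ideal of the $D$-point $g$. Since $A$ is regular, $A/\mathfrak m$ has a finite resolution $P_\bullet$ by finitely generated projective $A$-modules. Let $C(\nu)$ be the cobar complex of the comodule $S(\nu)\te\Lambda$, with terms $S(\nu)\te\Lambda\te\mathcal H^{\te i}$. The ring $A$ and the $\varphi_j$ act on these complexes by commuting chain maps.

Define $T(\nu)$ to be the total Koszul complex of the operators $\varphi_j$, $j\in J'$, on $C(\,\cdot\,)\te_AP_\bullet$. As a graded module,
$$T(\nu)=\bigoplus_{I\subset J'}C\Big(\nu-\sum_{j\in I}\lambda^j\Big)\te_AP_\bullet\,[\,|I|\,].$$
This is a bounded below complex of flat $D$-modules. The elements of $\mathfrak m$ act on it null-homotopically, because they do so on $P_\bullet$. For $j\in J'$ the map $\varphi_j$ is null-homotopic, and hence so is $\Fr(\tilde s_j)=\varphi_j^\ell$.

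\begin{lemma}\label{lem-special}
There is a nonzero coherent sheaf $\cN$ on $X_k$, with a finite filtration whose quotients are $\OO_{Z_k}$, such that
$$H^i(T(\nu)/\varpi)=H^i(X_k,\cN\te L_\nu)$$
for all $i$ and $\nu$. For $j\in J''$, the operator $\varphi_j$ is induced by a map $\cN\to\cN\te L_\lambda$ which preserves the filtration and acts on the quotients by $s_j$. For a section $h$ on $X$, the operator $\Fr(h)$ is induced by multiplication by $F^*h$.
\end{lemma}

\begin{proof}
Modulo $\varpi$, the complex $C(\nu)$ is the Hochschild complex of the $\BB$-module $k[\cS]\te k_{-\nu}\te\Lambda_k$ \cite[I.4]{Jantzen}. Since $\cS$ is an affine $\BB$-torsor over $\cS/\BB$, it computes $R\Gamma(\cS_k/\BB,L_\nu)\te\Lambda_k$. By \eqref{eq-rational}, this is $R\Gamma(\cZ_k,L_\nu)\te\Lambda_k$, compatibly with multiplication by sections on $X_k\times G_k^E$.

The ring $A$ acts on it through $F^*:A_k\to A_k$. This map is flat, so $F^*P_\bullet$ resolves the coordinate ring of the scheme $F^{-1}(\bar g)$, where $\bar g$ is the reduction of $g$. The point $\bar g$ is defined over $\F_q$ and $\ell$ is a power of $q$. So $F^{-1}(\bar g)$ is a local Artinian scheme supported at $\bar g$. Put
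$$\Gamma=k[F^{-1}(\bar g)]\te\Lambda_k.$$
This is a local Artinian ring with residue field $k$. We conclude that $T(\nu)/\varpi$ computes $R\Gamma(X_k,\cN\te L_\nu)$, where $\cN$ is the Koszul complex of the $\bar\varphi_j$, $j\in J'$, on $\OO_{\cZ_k}\te^L_{A_k}\Gamma$.

Filter $\Gamma$ by ideals with quotients $k$. Then $\cN$ is an iterated extension of copies of the Koszul complex of the $s_j$, $j\in J'$, on $\OO_{\cZ_k}\te^L_{A_k}k(\bar g)$. Local equations of $\bar g$, together with these $s_j$, form a regular sequence on $\cZ_k$ along $Z_k$. So the latter complex is quasi-isomorphic to $\OO_{Z_k}$. Hence $\cN$ is a sheaf with the required filtration. The descriptions of the operators follow from Lemma \ref{lem-roots}(3) and Proposition \ref{prop-quantum}(2).
\end{proof}

Call $\nu$ \emph{good} if $L_\nu$ has no higher cohomology on $Z_k$. In this case $T(\nu)/\varpi$ has cohomology only in degree zero. By induction the same holds for every $T(\nu)/\varpi^a$, and the sequences
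$$0\to H^0(T(\nu)/\varpi^a)\xrightarrow{\ \varpi^{a'}\ }H^0(T(\nu)/\varpi^{a+a'})\to H^0(T(\nu)/\varpi^{a'})\to0$$
are exact. Since $D$ is complete,
$$M(\nu)=\varprojlim_aH^0(T(\nu)/\varpi^a)$$
is a finite free $D$-module, and $M(\nu)/\varpi=H^0(\cN\te L_\nu)$.

\begin{proof}[Proof of Theorem \ref{thm-root}]
Since $Rf_*\OO_{Z_k}=\OO_{Y_k}$, there is a $t_0$ such that $t\lambda$ is good for all $t\geq t_0$. Put
$$M=\bigoplus_{t\geq t_0}M(t\lambda).$$
This is a graded $D[y_0,\dots,y_N]$-module on which $y_j$ acts by $\varphi_j$. By Lemma \ref{lem-special}, $M/\varpi$ has a finite filtration with quotients $\bigoplus_{t\geq t_0}H^0(\OO_{Y_k}(t))$. Nakayama's lemma, applied in each degree, shows that $M$ is finitely generated. It is free over $D$, so the associated sheaf on $\PP^N_D$ is a multiple deformation of $Y_k$.

Let $h$ be a homogeneous polynomial of degree $a$ vanishing on $Y_D$. It remains to show that $h(y_0^\ell,\dots,y_N^\ell)$ annihilates $M$. By Lemma \ref{lem-roots}(2), it acts as $\Fr(\tilde h)$, where $\tilde h=h(\tilde s_0,\dots,\tilde s_N)$. The section $\tilde h$ vanishes on the subscheme $Z_D\times\{g\}\subset X\times G^E$. The ideal sheaf of this subscheme is generated by the ideal sheaf of $\cZ$, the ideal $\mathfrak m$, and the $\tilde s_j$ with $j\in J'$.

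Fix $t\geq t_0$, put $t'=t+\ell a$, and let $L_\mu$ be a sufficiently high power of an ample line bundle on $X$. Then $t'\lambda+\ell\mu$ is good. Let $b_1,\dots,b_z$ be sections generating $L_\mu$. By Serre vanishing on $X\times G^E$, which is projective over an affine scheme, each $b_i\tilde h$ is the sum of a global section vanishing on $\cZ$ and a combination of elements of $\mathfrak m$ and of the $\tilde s_j$, $j\in J'$, with global sections as coefficients. All of these act null-homotopically. Hence the composition
$$M(t\lambda)\xrightarrow{\ \Fr(\tilde h)\ }M(t'\lambda)\xrightarrow{\ (\Fr(b_i))_i\ }M(t'\lambda+\ell\mu)^{\oplus z}$$
is zero. The second map is injective modulo $\varpi$, because the sections $F^*b_i$ have no common zero. It is a map of finite free modules, so it is injective. Therefore the first map is zero.
\end{proof}

\section{Applications}\label{sec-appl}

In this section, we realize the varieties listed in the introduction as proper Schubert intersections or their images.

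\subsection{Quiver Grassmannians}
Let $M$ be a complex representation of a finite quiver, with dimension vector $\mathbf d$. Loops, oriented cycles and multiple arrows are allowed. Let $U_v$ be the tautological subbundle on $\Gr(e_v,M_v)$. The scheme $\Gr_{\mathbf e}(M)$ is the common zero locus of the maps $U_u\to M_v/U_v$ induced by the arrows $u\to v$. Its expected dimension is
$$\langle\mathbf e,\mathbf d-\mathbf e\rangle=\sum_ve_v(d_v-e_v)-\sum_{u\to v}e_u(d_v-e_v).$$

\begin{corollary}\label{cor-quiver}
If $\Gr_{\mathbf e}(M)$ is integral of the expected dimension, then it carries an Ulrich sheaf with respect to $\bigotimes_v(\det U_v^*)^{a_v}$ for all positive integers $a_v$.
\end{corollary}

\begin{proof}
Take $n>2\max_vd_v$ and $G=SL_n$. For each vertex, choose a decomposition $\C^n=M_v\oplus M_v'$. Let $G/P_v$ be the variety of flags $U_v\subset W_v\subset\C^n$ of dimensions $e_v$ and $e_v+n-d_v$. Impose the two conditions $U_v\subset M_v$ and $M_v'\subset W_v$. They are of type (a), with expected codimensions $e_v(n-d_v)$ and $(n-d_v)(d_v-e_v)$. They force $W_v=U_v\oplus M_v'$, so they cut out the scheme $\Gr(e_v,M_v)$ properly.

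For each arrow $u\to v$, choose $g\in SL_n$ such that the composition
$$M_u\subset\C^n\xrightarrow{\ g\ }\C^n\to\C^n/M_v'=M_v$$
is the map attached to the arrow. This is possible because $n>d_u+d_v$. The condition $gU_u\subset W_v$ is of type (b), with expected codimension $e_u(d_v-e_v)$. On $\prod_v\Gr(e_v,M_v)$, it is the vanishing of $U_u\to M_v/U_v$. So $\Gr_{\mathbf e}(M)$ is a proper Schubert intersection. The stated line bundle is globally generated on $\prod_vG/P_v$, and its sections embed $\prod_v\Gr(e_v,M_v)$. Theorem \ref{thm-main} applies.
\end{proof}

\begin{example}
If the quiver is acyclic and $\operatorname{Ext}^1(M,M)=0$, then every nonempty $\Gr_{\mathbf e}(M)$ is smooth and irreducible of the expected dimension; see \cite[Lemma 2]{Franzen}. All of these varieties therefore carry Ulrich bundles. The corollary also applies to singular examples, such as the degenerate flag varieties of \cite{CFR}.
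\end{example}

\subsection{Subvarieties of a flag variety}
A \emph{Richardson variety} is a nonempty intersection of a Schubert variety with an opposite Schubert variety. A \emph{projected Richardson variety} is the image in $G/P$ of a Richardson variety in $G/B$. In a Grassmannian these are the positroid varieties.

For $g\in G$ and a Weyl group element $w$, the \emph{Lusztig variety} is the subscheme of $G/B$ defined by $x^{-1}gx\in\overline{BwB}$. Its expected dimension is the length of $w$. For an $n\times n$ matrix $\phi$ and a nondecreasing function $h$ with $i\leq h(i)\leq n$, the \emph{Hessenberg variety} is the scheme of complete flags with $\phi W_i\subset W_{h(i)}$ for all $i$. Its expected dimension is $\sum_i(h(i)-i)$.

\begin{corollary}\label{cor-flag}
The following varieties carry Ulrich sheaves with respect to every ample line bundle on the ambient flag variety.
\begin{enumerate}
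\item Integral proper intersections of translates of Schubert varieties and hypersurfaces in $G/P$.
\item Richardson varieties and projected Richardson varieties.
\item Lusztig varieties and Hessenberg varieties which are integral of the expected dimension.
\end{enumerate}
\end{corollary}

\begin{proof}
Every effective divisor on $G/P$ is globally generated, so (1) is the case $r=1$ of Theorem \ref{thm-main} with conditions of types (a) and (c).

Richardson varieties are integral proper intersections, so they fall under (1). If $Y$ is the image of a Richardson variety $Z$ under $f:G/B\to G/P$, then $Y$ is Cohen--Macaulay and $Rf_*\OO_Z=\OO_Y$ by \cite[\S4]{KLS}. The first statement of Theorem \ref{thm-main} gives the rest of (2).

A Lusztig variety is defined by one condition of type (b) with $u=v$. A Hessenberg variety does not change if we add a scalar to $\phi$ or multiply $\phi$ by a nonzero scalar, so we may assume $\phi\in SL_n$. The matrices in $SL_n$ that send the span of the first $i$ basis vectors into the span of the first $h(i)$, for all $i$, form a smooth irreducible subscheme stable under $B\times B$. It is therefore the closure of a double coset. So the Hessenberg variety is a Lusztig variety, with the same expected dimension. This proves (3).
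\end{proof}

\begin{thebibliography}{CCHMW}

\bibitem[APW]{APW} H.~H. Andersen, P.~Polo and K.~Wen, Representations of quantum algebras, \emph{Invent. Math.} 104 (1991), 1--59.

\bibitem[An]{Anghel} C.~Anghel, Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem, arXiv:2609.02718.

\bibitem[BH]{BH} J.~Backelin and J.~Herzog, On Ulrich-modules over hypersurface rings, in \emph{Commutative Algebra}, MSRI Publ. 15, Springer, 1989, 63--68.

\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem[CFR]{CFR} G.~Cerulli Irelli, E.~Feigin and M.~Reineke, Quiver Grassmannians and degenerate flag varieties, \emph{Algebra Number Theory} 6 (2012), 165--194.

\bibitem[CCHMW]{CCHMW} I.~Coskun, L.~Costa, J.~Huizenga, R.~M. Mir\'o-Roig and M.~Woolf, Ulrich Schur bundles on flag varieties, \emph{J. Algebra} 474 (2017), 49--96.

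\bibitem[CN]{CN} I.~Coskun and H.~Nuer, preprint, as quoted in the introduction of E.~Ballico, F.~Malaspina and S.~Mondal, ACM bundles on varieties of maximal Albanese dimension, arXiv:2612.09578.

\bibitem[CM]{CM} L.~Costa and R.~M. Mir\'o-Roig, $GL(V)$-invariant Ulrich bundles on Grassmannians, \emph{Math. Ann.} 361 (2015), 443--457.

\bibitem[ES1]{ES1} D.~Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, \emph{J. Amer. Math. Soc.} 22 (2009), 859--888.

\bibitem[ES2]{ES2} D.~Eisenbud and F.-O. Schreyer, Boij--S\"oderberg theory, in \emph{Combinatorial Aspects of Commutative Algebra and Algebraic Geometry}, Abel Symp. 6, Springer, 2011, 35--48.

\bibitem[ESW]{ESW} D.~Eisenbud and F.-O. Schreyer, with an appendix by J.~Weyman, Resultants and Chow forms via exterior syzygies, \emph{J. Amer. Math. Soc.} 16 (2003), 537--579.

\bibitem[FN]{FN} X.~Fang and Y.~Nakayama, Homogeneous Ulrich bundles on isotropic flag varieties, arXiv:2410.10388.

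\bibitem[Fo]{Fonarev} A.~Fonarev, Irreducible Ulrich bundles on isotropic Grassmannians, \emph{Mosc. Math. J.} 16 (2016), 711--726.

\bibitem[Fr]{Franzen} H.~Franzen, Rationality of rigid quiver Grassmannians, arXiv:1903.04327.

\bibitem[HUB]{HUB} J.~Herzog, B.~Ulrich and J.~Backelin, Linear maximal Cohen--Macaulay modules over strict complete intersections, \emph{J. Pure Appl. Algebra} 71 (1991), 187--202.

\bibitem[IQS]{IQS} G.~Ivanyos, Y.~Qiao and K.~V. Subrahmanyam, Non-commutative Edmonds' problem and matrix semi-invariants, \emph{Comput. Complexity} 26 (2017), 717--763.

\bibitem[Ja]{Jantzen} J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~E. Speyer, Projections of Richardson varieties, \emph{J. Reine Angew. Math.} 687 (2014), 133--157.

\bibitem[KL]{KL} S.~Kumar and P.~Littelmann, Algebraization of Frobenius splitting via quantum groups, \emph{Ann. of Math.} 155 (2002), 491--551.

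\bibitem[LP]{LP} K.-S. Lee and K.-D. Park, Equivariant Ulrich bundles on exceptional homogeneous varieties, \emph{Adv. Geom.} 21 (2021), 187--205.

\bibitem[Li]{Littelmann} P.~Littelmann, Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras, \emph{J. Amer. Math. Soc.} 11 (1998), 551--567.

\bibitem[Lo]{Lopez} A.~F. Lopez, On the existence of smooth varieties of any dimension carrying no Ulrich bundles for some very ample line bundle, arXiv:2609.06678.

\bibitem[Lu1]{L1} G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem[Lu2]{L2} G.~Lusztig, Study of a $\mathbf Z$-form of the coordinate ring of a reductive group, \emph{J. Amer. Math. Soc.} 22 (2009), 739--769.

\bibitem[Ma]{Ma} L.~Ma, Lim Ulrich sequences and Lech's conjecture, \emph{Invent. Math.} 231 (2023), 407--429.

\bibitem[Pi]{Pine} J.~Pine, Existence of Ulrich bundles on polarized surfaces and weakly Ulrich bundles on polarized varieties in positive characteristic, arXiv:2610.28456.

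\bibitem[Re]{Reineke} M.~Reineke, Every projective variety is a quiver Grassmannian, \emph{Algebr. Represent. Theory} 16 (2013), 1313--1314.

\end{thebibliography}

\end{document}
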